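\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Bounds for cotangent sums without reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin et Drappeau ont major\'e les sommes de cotangentes pond\'er\'ees par une
fonction $C^1$ par morceaux au moyen d'une formule de r\'eciprocit\'e. Nous
obtenons leur th\'eor\`eme, avec un terme d'erreur explicite, \`a partir de
l'identit\'e d'Hermite et d'une sommation d'Abel.

Bettin and Drappeau bounded cotangent sums with a piecewise $C^1$ weight by means
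of a reciprocity formula. We obtain their theorem, with an explicit error term,
from Hermite's identity and one partial summation.
\end{abstract}

\maketitle

\section{Introduction}

The size of a cotangent sum attached to a fraction $h/k$ can often be read off
from the continued fraction of $h/k$. This is the case for the Dedekind
sum~\cite{Hickerson} and for the Vasyunin sum~\cite{Bettin}, where it is seen by
running a reciprocity formula along the Euclidean algorithm.

Incomplete sums, such as
\[
  C_\ell\pr{\frac hk}:=\frac1k\sum_{m=1}^{\ell}\cot\pr{\pi\frac{mh}k},
  \qquad (h,k)=1,\quad 1\le \ell<k,
\]
arise in the study of Sudler products and of Kashaev invariants. An estimate of
Lubinsky~\cite[Theorem~4.1]{Lubinsky} bounds them in terms of the logarithm of the
largest partial quotient (see also~\cite[\S2.2]{AB}). For their work on the
figure eight knot~\cite{BDknots}, Bettin and Drappeau~\cite{BD} proved a finer
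bound, which applies to all the sums
\[
  S_f\pr{\frac hk}:=\frac1k\sum_{m=1}^{k-1}f\pr{\frac mk}\cot\pr{\pi\frac{mh}k}
\]
with $f$ piecewise $C^1$. Their proof is the only one we know of. It rests on an
approximate reciprocity formula between two auxiliary series, obtained by contour
integration from functional equations and a uniform convexity bound for the
periodic zeta-function. The purpose of this note is to give a short real-variable
proof which needs none of these tools.

Throughout, $k\ge2$, $(h,k)=1$, and $\overline h$ is an inverse of $h$ modulo $k$.
Only the class of $h$ modulo $k$ matters, so we take $1\le h<k$. We write
$h/k=[0;b_1,\dots,b_r]$, allowing either of the two expansions, and we let
$1=v_0\le v_1\le\dots\le v_r=k$ be the denominators of the convergents (these are
called partial quotients in~\cite{BD}).

\begin{theo}\label{th:main}
Let $f$ be a piecewise $C^1$ function of period $1$, whose discontinuities modulo
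$1$ are among the distinct points $x_1,\dots,x_d$. Put
\[
  J:=\sum_{j=1}^d|f(x_j+)-f(x_j-)|,\qquad \Delta:=\sum_{j=1}^d|f(x_j+)-f(x_j)|.
\]
Then
\begin{align}
  \abs{S_f\pr{\frac hk}}
  &\le\frac J{\pi k}\sum_{m=1}^rv_m\log\frac{v_m}{v_{m-1}}
    +\frac{20J+\Delta}\pi+\frac{\|f'\|_2}{\sqrt{12}},\label{eq:first}\\
  \abs{S_f\pr{\frac{\overline h}k}}
  &\le\frac J\pi\sum_{m=0}^{r-1}\frac{\log(v_{m+1}/v_m)}{v_m}
    +\frac{12J+\Delta}\pi+\frac{\|f'\|_2}{\sqrt{12}}.\label{eq:second}
\end{align}
\end{theo}

\begin{remark}
Let $D_0$ be the size of the largest jump of $f$. When each value $f(x_j)$ lies
between the two one-sided limits, we have $\Delta\le J\le dD_0$. We thus recover
both inequalities of~\cite[Theorem~1]{BD}, with the same leading factor
$dD_0/\pi$ and the error term $O(dD_0+\|f'\|_2)$. Some convention ensuring
$\Delta\ll dD_0$ is implicit in~\cite{BD}, since the values $f(x_j)$ cannot be left
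free: the indicator function of $\frac13+\Z$ has $D_0=\|f'\|_2=0$ and
$S_f(\frac13)\neq0$. The reciprocity formulae of~\cite{BD}, which are of
independent interest, are not reproved here.
\end{remark}

\begin{remark}
The idea is to move $\overline h$ from the cotangent into $f$. The cotangent then
becomes the weight $1/n$, and a jump of $f$ gives rise to sums of the sawtooth
function along an orbit of the rotation by $h/k$. The tools used afterwards are
classical. Cutting such sums into blocks of lengths $v_m$ is the method of
Ostrowski~\cite{Ostrowski}. Combining bounds of this type with partial summation
goes back to Hecke~\cite{Hecke}; for the weight $1/n$, see~\cite{KP},
\cite[\S4.4]{CF} and~\cite[Lemma~17]{BFH}. The use of Bessel's inequality for the
continuous part of $f$, and the reversal of the continued fraction, are taken
from~\cite{BD}. We include the proofs of all these steps.
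\end{remark}

\section{An integral formula}

\subsection{A lemma}

Let $\alpha:=h/k$, with convergents $u_m/v_m$, and let $v_{-1}:=0$. We use the
standard facts (see~\cite[Chapter~I]{Khinchin})
\[
  (u_m,v_m)=1,\qquad v_{m+1}=b_{m+1}v_m+v_{m-1},\qquad
  \abs{\alpha-\frac{u_m}{v_m}}\le\frac1{v_mv_{m+1}}\qquad(0\le m<r).
\]
The recurrence gives $v_{m+1}\ge2v_{m-1}$, so that
\begin{equation}\label{eq:geom}
  \sum_{m=0}^r\frac1{v_m}\le4,\qquad\sum_{m=0}^rv_m\le4k.
\end{equation}

Let $\psi(y):=\frac12-\{y\}$ for all $y\in\R$. The function
$\psi(y)+y=\frac12+\lfloor y\rfloor$ is non-decreasing, and Hermite's identity
$\sum_{j=0}^{q-1}\lfloor y+j/q\rfloor=\lfloor qy\rfloor$ reads
\begin{equation}\label{eq:hermite}
  \sum_{j\bmod q}\psi\pr{y+\frac jq}=\psi(qy).
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $x\in\R$ and let $I$ be a set of $N$ consecutive integers, with $0\le N<k$.
Then
\[
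  \Big|\sum_{n\in I}\psi(n\alpha-x)\Big|\le E(N),\qquad\text{where}\quad
  E(t):=\sum_{\substack{0\le m<r\\ v_m\le t}}\pr{\frac{\min(t,v_{m+1})}{2v_m}+1}.
\]
\end{lemma}

\begin{proof}
Consider first a block $B$ of $v_m$ consecutive integers, with $0\le m<r$, and put
$\eta:=1/v_{m+1}$. The numbers $n(\alpha-u_m/v_m)-x$, $n\in B$, all lie in some
interval $[y,y+\eta]$. By the monotonicity just noted, for $n\in B$ we have
\[
  \psi\pr{y+\frac{nu_m}{v_m}}-\eta\ \le\ \psi(n\alpha-x)\ \le\
  \psi\pr{y+\eta+\frac{nu_m}{v_m}}+\eta.
\]
As $n$ runs over $B$, $nu_m$ runs over the residues modulo $v_m$. Summing, and
using~\eqref{eq:hermite} and $|\psi|\le\frac12$, we get
\begin{equation}\label{eq:block}
  \Big|\sum_{n\in B}\psi(n\alpha-x)\Big|\le\frac12+\frac{v_m}{v_{m+1}}.
\end{equation}

Now remove from the left of $I$ as many blocks of length $v_{r-1}$ as possible,
then as many of length $v_{r-2}$, and so on down to $v_0=1$. When we come to the
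length $v_m$, at most $\min(N,v_{m+1})$ integers remain. So there are at most
$\min(N,v_{m+1})/v_m$ blocks at this step, and none if $v_m>N$.
Adding up~\eqref{eq:block} over all the blocks proves the lemma.
\end{proof}

\begin{remark}
The Denjoy--Koksma inequality would give~\eqref{eq:block} with $1$ on the right.
It is the constant $\frac12$ which produces the factor $1/\pi$ in
Theorem~\ref{th:main}.
\end{remark}

\subsection{Main formula}

The following is a form of the classical evaluation at $s=1$ of a Dirichlet series
with odd periodic coefficients.

\begin{prop}\label{prop:formula}
For any function $f:\R\to\C$ of period $1$, put $a_n:=f(n\alpha)-f(-n\alpha)$ and
$A(t):=\sum_{1\le n\le t}a_n$. Then $A$ has period $k$ on $[0,\infty)$, and
\begin{equation}\label{eq:formula}
  \pi S_f\pr{\frac{\overline h}k}=\sum_{n\ge1}\frac{a_n}n
  =\int_1^\infty A(t)\,\frac{dt}{t^2}.
\end{equation}
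\end{prop}

\begin{proof}
The sequence $(a_n)$ is odd and has period $k$, so it sums to zero over a period.
Hence $A$ has period $k$ and is bounded. Partial summation then shows that the
series converges and equals the integral. For the first equality, we substitute
$m\equiv nh\pmod k$ and expand the cotangent in partial fractions:
\[
  \pi S_f\pr{\frac{\overline h}k}
  =\sum_{n=1}^{k-1}f(n\alpha)\,\frac\pi k\cot\frac{\pi n}k
  =\sum_{j\ge0}\sum_{n=1}^{k-1}\pr{\frac{f(n\alpha)}{jk+n}-\frac{f(n\alpha)}{jk+k-n}}.
\]
Changing $n$ into $k-n$ in the last fraction turns the summand into
$a_{jk+n}/(jk+n)$. Since $a_n=0$ when $k\mid n$, the result follows.
\end{proof}

\subsection{Bound for a single jump in terms of the continued fraction}

For $x\in\R$, let $\psi_x(y):=\psi(y-x)$. This function is right-continuous, has a
jump of $+1$ at the points of $x+\Z$, and has derivative $-1$ elsewhere.

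\begin{corol}\label{cor:jump}
For all $x\in\R$,
\[
  \pi\abs{S_{\psi_x}\pr{\frac{\overline h}k}}
  \le\sum_{m=0}^{r-1}\frac{\log(v_{m+1}/v_m)}{v_m}+12.
\]
\end{corol}

\begin{proof}
Take $f=\psi_x$ in Proposition~\ref{prop:formula}. Given $t\ge1$, let $N$ be the
remainder of $\lfloor t\rfloor$ modulo $k$. Lemma~\ref{lem:blocks}, applied to
$\{1,\dots,N\}$ and to $\{-N,\dots,-1\}$, gives $|A(t)|=|A(N)|\le2E(N)\le2E(t)$.
The integral in~\eqref{eq:formula} is therefore bounded in absolute value by
\[
  \sum_{m=0}^{r-1}\int_{v_m}^\infty\pr{\frac{\min(t,v_{m+1})}{v_m}+2}\frac{dt}{t^2}
  =\sum_{m=0}^{r-1}\frac{\log(v_{m+1}/v_m)+3}{v_m},
\]
and we conclude by~\eqref{eq:geom}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Corollary~\ref{cor:jump} takes care of the jumps of $f$. What is left once they are
subtracted is covered by the next lemma.

\begin{lemma}\label{lem:cont}
If $g$ is continuous, piecewise $C^1$ and of period $1$, then for any constant $c$,
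\[
  \abs{S_g\pr{\frac{\overline h}k}}\le\frac{\|g'-c\|_2}{\sqrt{12}}.
\]
\end{lemma}

\begin{proof}
For $e_\ell(y):=e^{2\pi i\ell y}$ with $\ell\in\Z$, formula~\eqref{eq:formula} gives
\[
  S_{e_\ell}\pr{\frac{\overline h}k}=2i\sum_{n\ge1}\frac{\sin(2\pi n\ell\alpha)}{\pi n}.
\]
This is $0$ if $\ell\alpha\in\Z$ and $2i\psi(\ell\alpha)$ otherwise, so its modulus
is at most $1$. By the inequalities of Cauchy--Schwarz and Bessel, the Fourier
coefficients of $g$ satisfy
\[
  \sum_{\ell\ne0}|\widehat g(\ell)|
  =\sum_{\ell\ne0}\frac{|\widehat{g'}(\ell)|}{2\pi|\ell|}
  \le\frac{\|g'-c\|_2}{\sqrt{12}}.
\]
In particular $g=\sum_\ell\widehat g(\ell)e_\ell$ at every point, and inserting
this into the finite sum $S_g$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start with~\eqref{eq:second}. Since $|\cot(\pi n/k)|\le k/\pi$ for $k\nmid n$,
replacing each value $f(x_j)$ by $f(x_j+)$ changes $S_f$ by at most $\Delta/\pi$.
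After this replacement,
\[
  f=\sum_{j=1}^d\big(f(x_j+)-f(x_j-)\big)\psi_{x_j}+g,
\]
where $g$ is continuous and piecewise $C^1$, and $g'$ differs from $f'$ by a
constant. Corollary~\ref{cor:jump} and Lemma~\ref{lem:cont} now
give~\eqref{eq:second}.

To deduce~\eqref{eq:first}, let $h^*:=v_{r-1}$. Then $h^*/k=[0;b_r,\dots,b_1]$ and
$hh^*-ku_{r-1}=\pm1$, so that $|S_f(h/k)|=|S_f(\overline{h^*}/k)|$. Let $w_m$ be
the denominators of the convergents of the reversed expansion, with $w_{-1}=0$.
For $1\le s\le r$ and $m=r-s$ we have
\[
  w_{m+1}=b_sw_m+w_{m-1},\qquad v_sw_m+v_{s-1}w_{m-1}=k.
\]
The second identity is clear for $s=r$, and by the two recurrences its left side
does not depend on $s$. Putting $y:=v_s/v_{s-1}\ge b_s\ge1$ and using
$w_{m-1}\le w_m$, we get $w_{m+1}/w_m\le1+y$ and $k\le(1+1/y)v_sw_m$. Hence
\[
  \frac{\log(w_{m+1}/w_m)}{w_m}
  \le\frac{v_s}k\pr{\log(1+y)+\frac{\log(1+y)}y}
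  \le\frac{v_s}k\,(\log y+2).
\]
Summing over $s$ and using~\eqref{eq:geom}, we find
\[
  \sum_{m=0}^{r-1}\frac{\log(w_{m+1}/w_m)}{w_m}
  \le\frac1k\sum_{s=1}^rv_s\log\frac{v_s}{v_{s-1}}+8.
\]
Thus~\eqref{eq:second} for $h^*/k$ implies~\eqref{eq:first} for $h/k$.
\end{proof}

\subsection*{Particular case: the sums $C_\ell$}

For the incomplete sums of the introduction, the bounds take the following
numerical form.

\begin{corol}
For $1\le\ell<k$,
\[
  \abs{C_\ell\pr{\frac hk}}\le\frac2{\pi k}\sum_{m=1}^rv_m\log\frac{v_m}{v_{m-1}}+13,
  \qquad
  \abs{C_\ell\pr{\frac{\overline h}k}}
  \le\frac2\pi\sum_{m=0}^{r-1}\frac{\log(v_{m+1}/v_m)}{v_m}+8.
\]
\end{corol}

\begin{proof}
Apply Theorem~\ref{th:main} to the indicator function of
$[0,\frac{2\ell+1}{2k})+\Z$, for which $J=2$ and $\Delta=\|f'\|_2=0$.
\end{proof}

\end{document}
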